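\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bPhi}{\boldsymbol{\Phi}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title{Matrix Hirota equation and generalized quantum planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

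\keywords{Hirota equation; Desargues maps; pentagon equation; ultra-locality; Weyl commutation relations; Frobenius algebras; quantum plane}
\subjclass[2020]{Primary 37K10; Secondary 16T20, 16K40, 16L60, 39A14}

\begin{abstract}
We study quantum reductions of the pentagon maps underlying Hirota's discrete KP equation when the fields are $n\times n$ matrices with non-commuting entries. For $n=1$ ultra-locality of the normalization map is known to force the Weyl relations, and thus the quantum plane. We determine the commutation relations of all ultra-local reductions for every $n$, over any field of characteristic different from two. They are given by a finite dimensional algebra together with a central ideal carrying a non-degenerate invariant symmetric form. The restriction on the characteristic is necessary. For irreducible matrices of size $n\geq 2$ and an algebraically closed ground field, a single application of the map already forces all entries to commute. Conversely, each of the relations found defines a Noetherian domain, a Hopf algebra, and a birational solution of the pentagon equation. For commutative Frobenius algebras we obtain also the quantum Veblen flip. The dual numbers give a reduction of Heisenberg type, which is not birational to a product of quantum planes.
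\end{abstract}
\maketitle

\begin{quote}
\emph{As far as I see, all a priori statements in physics have their origin in symmetry.}

\bigskip \hfill \emph{Hermann Weyl, Symmetry}
\end{quote}

\section{Introduction}
Commutation relations usually enter a theory as postulates. One starts from a Poisson bracket, or from an $R$-matrix as in \cite{FRT}, and checks afterwards that the dynamics respects them. Discrete integrable systems allow one to reverse this order. Many of them make sense for variables subject to no relations at all, and one may ask which relations are needed if variables at different sites are to commute at all times. This requirement is called ultra-locality. For the discrete three-wave system Sergeev \cite{Sergeev} showed that it leads to algebras of the $q$-oscillator type, which had been used in \cite{BaSe} to solve the tetrahedron equation.

For Hirota's discrete Kadomtsev--Petviashvili equation \cite{Hirota} the natural setting of the question is its non-commutative version \cite{Nimmo}, described geometrically by Desargues maps \cite{Dol-Des}. Doliwa and Sergeev \cite{DS} split the system into two solutions of the functional pentagon equation, the normalization map and the Veblen flip. They proved that ultra-locality forces the Weyl relation $xy=qyx$. Doliwa \cite{Dol} then derived from the normalization map the bialgebra structure of Manin's quantum plane \cite{Manin} and the Hopf algebra of the quantum $ax+b$ group. The same reduction underlies later work on the tetrahedron equation and its integrals of motion \cite{DK,Sergeev-P}. In all these quantum reductions a site carries two scalar operators.

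The maps are equally well defined for matrix fields. A site then carries $2n^2$ operators, and ultra-locality has to be imposed entry by entry. Fields with values in an algebra are familiar from the Frobenius-valued KP hierarchy \cite{StrachanZuo}. On the quantum level, Kim and Scarinci \cite{KimScarinci} quantized cluster transformations over the two dimensional real algebras, including the dual numbers. Since the first output of the normalization map is the group law of a matrix affine group, one could also expect the quantum groups of \cite{FRT} to appear. As far as we know, the matrix reductions have not been classified.

In this paper we determine their commutation relations for every $n$. We make no ansatz for the relations, and we assume neither a classical limit nor independence of the entries. In characteristic different from two the answer, in tensor notation, is
\begin{equation*}
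x_1x_2=x_2x_1,\qquad y_1y_2=y_2y_1,\qquad x_2y_1=(1+t)\,y_1x_2 .
\end{equation*}
Here $x$ and $y$ take values in a subalgebra $\cA\subset\Mat_n(\Bbbk)$, and $t$ is the Casimir tensor of an invariant form on a central ideal of $\cA$ (Theorem~\ref{th:main}). Every such $(\cA,t)$ with $1+t$ invertible occurs, and gives a pentagon automorphism and a Hopf algebra (Theorem~\ref{th:converse}, Propositions~\ref{prop:Hopf} and~\ref{prop:pent}). The quantum plane of \cite{DS,Dol} is the case $\cA=\Bbbk$. Under the weaker hypothesis used in those papers, which concerns one application of the map, we show that irreducible matrices of size $n\geq2$ have commuting entries (Theorem~\ref{th:rigid}). We do not list the further constraints, such as $x+y=1$, which a reduction may satisfy in addition to its commutation relations, and we do not consider graded versions of locality.

\section{Ultra-locality and symmetry of the matrix normalization map}
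\subsection{The matrix Hirota equation and the normalization map}
All algebras below are unital algebras over a field $\Bbbk$. A matrix is \emph{constant} if its entries belong to $\Bbbk$. Desargues maps of $\ZZ^N$ are described \cite{Dol-Des} by the linear system $\bPhi+\bPhi_{(i)}A_{ij}+\bPhi_{(j)}A_{ji}=0$, where subscripts in brackets denote shifts. Its compatibility conditions
\begin{equation} \label{eq:Hirota}
A_{ij}^{-1}A_{ik}+A_{kj}^{-1}A_{ki}=1,\qquad A_{ik(j)}A_{jk}=A_{jk(i)}A_{ik}
\end{equation}
are a gauge covariant form of the non-commutative Hirota system. We let $\bPhi$ have $n$ columns, so that the coefficients are $n\times n$ matrices. The first equation of \eqref{eq:Hirota} describes the passage from the relations
\begin{equation*}
\bPhi_{(j)}=\bPhi a+\bPhi_{(i)}b,\qquad \bPhi_{(k)}=\bPhi x+\bPhi_{(j)}y
\end{equation*}
to $\bPhi_{(k)}=\bPhi\tilde a+\bPhi_{(i)}\tilde b=\bPhi_{(i)}\tilde x+\bPhi_{(j)}\tilde y$. This is the normalization map $W$ of \cite{Dol},
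\begin{equation} \label{eq:W}
\tilde a=x+ay,\qquad \tilde b=by,\qquad \tilde x=-ba^{-1}x,\qquad \tilde y=y+a^{-1}x .
\end{equation}

We treat the \emph{pairs} $S=(a,b)$ and $T=(x,y)$ as $2n\times n$ block columns, and we put $\be=(1,0)$, $\bff=(0,1)$. A pair is \emph{invertible} if both its matrices are. Two pairs \emph{commute} if every entry of one commutes with every entry of the other. Define
\begin{equation*}
\rho T=(-yx^{-1},x^{-1}),\qquad
L(T)=\begin{pmatrix}1&x\\0&y\end{pmatrix},\qquad
L'(T)=\begin{pmatrix}x&0\\y&1\end{pmatrix},
\end{equation*}
and $M(T)=L'(\rho T)$. Then $\rho^2T=(y^{-1},-xy^{-1})$, $\rho^3=\mathrm{id}$, and the outputs of $W$ are
\begin{equation*}
\tilde S=L(S)\,T,\qquad \tilde T=M(S)\,T .
\end{equation*}
Up to conventions, $\rho$ is the map of order three used in \cite{DS}. The description of pentagon maps by two matrix subgroups goes back to \cite{KS,KR}.

Put $V=\Bbbk^n$ and $U=V\oplus V$. The subscripts $1,2$ of a matrix will denote tensor factors as in \cite{FRT}, and not sites. Thus $F_1=F\otimes1$ and $G_2=1\otimes G$, the product $F_1G_2$ has entries $F_{ij}G_{kl}$, and $G_2F_1$ has entries $G_{kl}F_{ij}$. We write $P$ for the permutation of the factors and $\bar F=PFP$, so that the bar exchanges the subscripts. A map $\kappa\colon V\otimes V\to U\otimes U$ has four blocks $\kappa^{ij}$, $i,j=1,2$, and the $(i,j)$ block of $\bar\kappa$ is $\overline{\kappa^{ji}}$.

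\subsection{The ultra-locality condition}
\subsubsection{The constant exchange tensor}
We first extend to matrices the separation of variables used in \cite{DS,Dol}.
\begin{Prop} \label{prop:kappa}
Let $S$ and $T$ be commuting invertible pairs, and let $L=L(S)$. If there is a constant $\kappa\colon V\otimes V\to U\otimes U$ such that
\begin{align}
\label{eq:kT} [T_2,T_1]&=\kappa\,y_1x_2,\\
\label{eq:kS} [S_2,S_1]&=L_2L_1\kappa\,a_2,
\end{align}
then $\tilde S$ and $\tilde T$ commute. The converse holds if the entries of $a^{\pm1},b^{\pm1}$ and those of $x^{\pm1},y^{\pm1}$ lie in two subalgebras whose intersection is $\Bbbk$.
\end{Prop}
\begin{proof}
Let $M=M(S)$ and $S'=\rho S$. Since $L=\be\be^\top+S\bff^\top$ and $M=S'\be^\top+\bff\bff^\top$, we have
\begin{equation*}
[\tilde S_1,\tilde T_2]=L_1M_2T_1T_2-M_2L_1T_2T_1=[S_1,S'_2]\,y_1x_2-M_2L_1[T_2,T_1].
\end{equation*}
For any derivation $\delta$ acting on the entries,
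\begin{equation*}
\delta S'=\begin{pmatrix}ba^{-1}&-1\\-a^{-1}&0\end{pmatrix}(\delta S)\,a^{-1}=-ML^{-1}(\delta S)\,a^{-1}.
\end{equation*}
Commutators with the entries of $S$ are derivations, so $[S_1,S'_2]=M_2L_2^{-1}[S_2,S_1]a_2^{-1}$. Therefore $\tilde S$ and $\tilde T$ commute if and only if
\begin{equation*}
(L_2L_1)^{-1}[S_2,S_1]\,a_2^{-1}=[T_2,T_1](y_1x_2)^{-1}.
\end{equation*}
The left side depends only on $S$ and the right side only on $T$, which gives both statements.
\end{proof}
Comparing \eqref{eq:kT} with its barred version $[T_1,T_2]=\bar\kappa y_2x_1$ we obtain
\begin{equation} \label{eq:skew}
\kappa\,y_1x_2+\bar\kappa\,y_2x_1=0 .
\end{equation}
\begin{Rem}
For $n=1$ equations \eqref{eq:kT}--\eqref{eq:kS} read $xy=qyx$ and $ab=qba$ with $q=1+\kappa^{21}$. This is the result of \cite{DS,Dol}.
\end{Rem}

\subsubsection{Rigidity of irreducible pairs}
Call a square matrix $z$ over a division algebra $\DD$ \emph{irreducible} if there are no subspaces $V',V''\subset V$ with $0<\dim V'=\dim V''<n$ and $zV'\subset V''\otimes\DD$. Equivalently, constant invertible row and column operations cannot make $z$ block triangular. This holds, for example, when the entries of $z$ are linearly independent over $\Bbbk$.

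We will often use the following consequence of finite dimensionality. If an invertible matrix over $\DD$ maps a right subspace of $\DD^m$ into itself, then so does its inverse.
\begin{Th} \label{th:rigid}
Let $\Bbbk$ be algebraically closed and $n\geq2$. Let $S$, $T$ be commuting invertible pairs over $\DD$, whose entries generate division subalgebras $\DD_S$, $\DD_T$ with $\DD_S\cap\DD_T=\Bbbk$. If $\tilde S$ and $\tilde T$ commute and $z=yx^{-1}$ is irreducible, then all entries of $a,b,x,y$ commute.
\end{Th}
\begin{proof}
By Proposition~\ref{prop:kappa} it is enough to prove that $\kappa=0$. Suppose $\kappa\neq0$.

1) \emph{The transposed matrices $x^\top$ and $y^\top$ are invertible.} Let $J\subset\DD_T^n$ be the right span of the columns of $x^\top$. Equation \eqref{eq:kT} contains the relations
\begin{equation} \label{eq:xT}
x_2y_1=(1+\kappa^{21})y_1x_2,\qquad x_2x_1=x_1x_2+\kappa^{11}y_1x_2 .
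\end{equation}
The first one shows that $1+\kappa^{21}$ is invertible. Hence $T_1x_2=Cx_2T_1$ with a constant $C$, and $dJ\subset J$ for every entry $d$ of $T$. The elements $d$ with $dJ\subset J$ form a division subalgebra, so they exhaust $\DD_T$. If $w$ belongs to the reduced echelon basis of $J$, then $dw-wd\in J$ vanishes at all pivots, and so it is zero. Thus $J$ has a basis with entries in the centre of $\DD_T$. If $J$ were proper, there would be a central vector $\zeta\neq0$ with $x\zeta=0$, which is impossible. The same argument applies to $y$, because the barred version of \eqref{eq:kT} gives $T_1y_2=C'y_2T_1$ with a constant $C'$.

2) \emph{The tensor $\kappa$ has rank one.} Inserting $y_2x_1=x_1y_2+\kappa^{12}y_1x_2$ into \eqref{eq:skew} we get
\begin{equation*}
(\kappa+\bar\kappa\,\kappa^{12})\,y_1x_2+\bar\kappa\,x_1y_2=0 .
\end{equation*}
For a linear functional $\chi$ on $U\otimes U$ write the bilinear forms $\chi(\kappa+\bar\kappa\kappa^{12})$ and $\chi\bar\kappa$ as $n\times n$ matrices $\gamma$ and $\gamma'$. Then $y^\top\gamma x+x^\top\gamma'y=0$, that is $y^\top\gamma=-x^\top\gamma'z$. By step 1 the ranks of $\gamma$ and $\gamma'$ are equal, and $z\ker\gamma\subset\ker\gamma'\otimes\DD$. By irreducibility $\gamma'$ is zero or invertible. Over an algebraically closed field a linear space of such matrices has dimension at most one. Consequently $\kappa=\omega\beta$, where $0\neq\omega\in U\otimes U$ and $\beta$ is a non-degenerate bilinear form on $V$. Equation \eqref{eq:skew} now gives $P\omega=\epsilon\omega$ with $\epsilon=\pm1$, and
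\begin{equation} \label{eq:beta}
\beta Py_2x_1=-\epsilon\,\beta y_1x_2 .
\end{equation}

3) \emph{The matrix $z$ is symmetric or skew-symmetric with respect to $\beta$.} We have $y_1x_2=z_1x_1x_2$, and by \eqref{eq:xT} also $y_2x_1=z_2(1+\omega^{11}\beta z_1)x_1x_2$. Then \eqref{eq:beta} becomes
\begin{equation*}
\beta z_1P=\mu\,\beta z_1,\qquad \mu=-\epsilon-\beta Pz_2\,\omega^{11}\in\DD .
\end{equation*}
Since $P^2=1$ we get $\mu^2=1$, so $\mu=\pm1$. With $B_{ji}=\beta_{ij}$ this says that $(Bz)^\top=\mu Bz$.

4) Fix a row index $k$ of $T$, and let $(\omega',\omega'')\in V\oplus V$ be the $k$-th row of $\omega$, regarded as a $2n\times2n$ matrix. Apply the derivation $\delta=[\,\cdot\,,T_{km}]$ to $z$. From $\delta z=(\delta y-z\,\delta x)x^{-1}$ and \eqref{eq:kT} we find
\begin{equation*}
\delta(Bz)_{ij}=\nu_i\,(By)_{jm},\qquad \nu=B(\omega''-z\omega').
\end{equation*}
By step 3, $\nu_i(By)_{jm}=\mu\,\nu_j(By)_{im}$ for all $i,j,m$. The rows of $By$ are left linearly independent, so the choice $j\neq i$ gives $\nu=0$. Thus $z\omega'=\omega''$, and irreducibility implies $\omega'=\omega''=0$. Since $k$ was arbitrary, $\omega=0$, a contradiction.
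\end{proof}
\begin{Rem}
Let $(\xi',\eta')$ and $(\xi,\eta)$ be commuting scalar Weyl pairs with the same $q$, and let $g$ be a constant invertible matrix which is not scalar. For $S=(\xi'g,\eta'1)$ and $T=(\xi g,\eta 1)$ the outputs commute, so irreducibility cannot be omitted. Here $\tilde x$ is a scalar matrix while $x$ is not, so the map does not preserve the relations of a site.
\end{Rem}

\subsection{The ultra-local reductions of the normalization map}
A reduction of a map should reproduce itself, as the Weyl relations do. We therefore adopt the following definition, which involves no irreducibility assumption.
\begin{Def}
Let $T$ be an invertible pair over a division algebra $\KK$, and let $\cB\subset\KK$ be the subalgebra generated by its entries. Take for the inputs of $W$ the two copies of $T$ in the first and in the second factor of $\KK\otimes\KK$. We call $T$ an \emph{ultra-local reduction of rank $n$} if the two outputs commute and each of them satisfies all polynomial relations of $T$. In other words, \eqref{eq:W} defines a homomorphism $\cB\otimes\cB\to\KK\otimes\KK$.
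\end{Def}

\subsubsection{Symmetries of a reduction}
The \emph{coefficient space} of a vector or matrix $F$ over $\KK$ is the smallest $\Bbbk$-subspace $X$ with $F\in X\otimes\KK$. If $F=\sum h_\alpha d_\alpha$ in a basis $h_\alpha$ of $X$, then the elements $d_\alpha\in\KK$ are linearly independent over $\Bbbk$.
\begin{Lem} \label{lem:sym}
Every relation of degree at most two satisfied by an ultra-local reduction $T=(x,y)$\\
1) is satisfied by the pairs $\be$, $\bff$ and $\rho T$;\\
2) remains true after exchanging $x$ with $y$ and reversing the order of the entries in each product.
\end{Lem}
\begin{proof}
For a matrix $R$ put $\hat R=(1,R,R_1R_2)$, and let
\begin{equation*}
X\subset\Bbbk\oplus\Hom(V,U)\oplus\Hom(V\otimes V,U\otimes U)
\end{equation*}
be the coefficient space of $\hat T$. A pair $R$ over an algebra $\cR$ satisfies all the relations in question if and only if $\hat R\in X\otimes\cR$.

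Let $L=L(T)$ and $M=M(T)$. The triples attached to the two outputs of $W$ are the componentwise products $\hat L\hat T$ and $\hat M\hat T$, with $L$, $M$ taken in the first factor of $\KK\otimes\KK$ and $T$ in the second. They lie in $X\otimes\KK\otimes\KK$. Expanding $\hat T$ in a basis of $X$ we see that $\hat L$ and $\hat M$ preserve $X\otimes\KK$. Hence so do their inverses.

From now on we compute in a single copy of $\KK$. Put $T^\vee=L^{-1}\bff=(-xy^{-1},y^{-1})$, and notice that $MT^\vee=\be$. Then $X\otimes\KK$ contains successively
\begin{gather*}
\hat L^{-1}\hat T=\hat\bff,\qquad \hat L^{-1}\hat\bff=(1,T^\vee,T^\vee_2T^\vee_1),\\
\hat M\,(1,T^\vee,T^\vee_2T^\vee_1)=\hat\be,\qquad \hat M\hat\be=\widehat{\rho T},
\end{gather*}
which proves point 1).

The condition that $\widehat{L(R)}$ preserves $X\otimes\KK$ is a system of relations of degree at most two for $R$. It holds for $R=T$, so it holds for $R=\rho T$. Applying the inverse of $\widehat{L(\rho T)}$ to $\hat\bff$ we find that $(1,R,R_2R_1)\in X\otimes\KK$ for $R=(\rho T)^\vee=(y,x)$. This is point 2).
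\end{proof}

\subsubsection{The commutation relations}
\begin{Def}
Let $\cA\subset\Mat_n(\Bbbk)$ be a subalgebra containing the unit matrix. A tensor $t\in\cA\otimes\cA$ is \emph{admissible} if $Q=1+t$ is invertible and
\begin{equation} \label{eq:adm}
\bar t=t,\qquad c_1t=c_2t=tc_1=tc_2\quad\text{for all } c\in\cA .
\end{equation}
A \emph{$t$-Weyl pair} over an algebra $\cR$ consists of $x,y\in\cA\otimes\cR$ such that
\begin{equation} \label{eq:Weyl}
x_1x_2=x_2x_1,\qquad y_1y_2=y_2y_1,\qquad x_2y_1=Q\,y_1x_2 .
\end{equation}
\end{Def}
\begin{Th} \label{th:main}
Let $\mathrm{char}\,\Bbbk\neq2$, and let $T=(x,y)$ be an ultra-local reduction of arbitrary rank $n$. Then $x$ and $y$ have the same coefficient space $\cA$, which is a subalgebra of $\Mat_n(\Bbbk)$ containing the unit matrix, and $T$ is a $t$-Weyl pair for a unique admissible $t\in\cA\otimes\cA$.
\end{Th}
\begin{proof}
1) \emph{The algebra $\cA$.} By point 2) of Lemma~\ref{lem:sym} the matrices $x$ and $y$ satisfy the same linear relations, so they have a common coefficient space $\cA$. The matrix $\tilde b=by$ satisfies these relations too, which gives $\cA\cA\subset\cA$. Evaluation at $\bff$ gives $1\in\cA$. It follows that $x^{-1},y^{-1}\in\cA\otimes\KK$.

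Call a subspace of $V\otimes V$ \emph{invariant} if it is preserved by $\cA\otimes\cA$. Its extension to $\KK$ is then preserved by $x_i^{\pm1}$ and $y_i^{\pm1}$, $i=1,2$. A subspace $Y$ is invariant as soon as $PY=Y$ and $y_1Y\subset Y\otimes\KK$.

2) \emph{The tensor $\kappa$.} Both inputs of $W$ are copies of $T$. By Proposition~\ref{prop:kappa} there is a constant $\kappa$ such that, with $L=L(T)$,
\begin{equation} \label{eq:both}
[T_2,T_1]=\kappa\,y_1x_2=L_2L_1\kappa\,x_2,\qquad\text{hence}\qquad L_2L_1\kappa=\kappa\,y_1 .
\end{equation}
Put $t=\kappa^{21}$ and $u=\kappa^{22}$. The blocks $(2,2)$ and $(2,1)$ of the last equation read
\begin{equation} \label{eq:blocks}
y_2y_1u=uy_1,\qquad [t,y_1]=x_2y_1u .
\end{equation}
Let $\Theta$ exchange the two summands in each factor of $U\otimes U$. Point 2) of Lemma~\ref{lem:sym} turns \eqref{eq:kT} into $\Theta[T_1,T_2]=\kappa y_2x_1$. Comparing with $[T_1,T_2]=\bar\kappa y_2x_1$ we get
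\begin{equation} \label{eq:Theta}
\kappa=\Theta\bar\kappa,\qquad\text{in particular}\qquad \bar t=t,\quad \kappa^{11}=\bar u .
\end{equation}
Thus $\cN=\ker\kappa$ is preserved by $P$, and by \eqref{eq:both} it is invariant.

3) \emph{The tensor $\kappa$ is skew-symmetric.} By \eqref{eq:both} and its barred version,
\begin{equation*}
L_2L_1\kappa x_2+L_1L_2\bar\kappa x_1=0 .
\end{equation*}
Moreover
\begin{equation*}
L_1L_2=L_2L_1-[T_2,T_1]\,\bff_1^\top\bff_2^\top=L_2L_1\left(1-\kappa x_2\,\bff_1^\top\bff_2^\top\right).
\end{equation*}
Since $\bff_1^\top\bff_2^\top\bar\kappa=\bar u$, we obtain the quadratic relation
\begin{equation} \label{eq:quad}
\kappa x_2+\bar\kappa x_1=\kappa\,x_2\bar u\,x_1 .
\end{equation}
Put $\sigma=\kappa+\bar\kappa$, so that $\bar\sigma=\Theta\sigma=\sigma$. Evaluation of \eqref{eq:quad} at $\be$ gives $\sigma=\kappa\bar u$. Applying the bar and then $\Theta$ we find
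\begin{equation} \label{eq:sigma}
\sigma=\kappa\bar u=\bar\kappa u=\kappa u,\qquad\text{hence}\qquad \sigma u=2\sigma .
\end{equation}
The subspace $\ker\sigma=u^{-1}(\cN)$ is preserved by $P$, and by the first equation of \eqref{eq:blocks} it is invariant. It contains the image of $u-2$. Therefore
\begin{equation*}
2\sigma y_2y_1=\sigma y_2y_1u=\sigma uy_1=2\sigma y_1 ,
\end{equation*}
and so $\sigma y_2=\sigma$. Evaluation at $\be$, where $y=0$, gives $\sigma=0$.

By \eqref{eq:sigma} the images of $u$ and $\bar u$ now lie in $\cN$. The right side of \eqref{eq:quad} therefore vanishes, and
\begin{equation} \label{eq:balanced}
\kappa c_1=\kappa c_2,\qquad c\in\cA .
\end{equation}

4) \emph{The block $u$ vanishes.} By \eqref{eq:kT} and invariance of $\cN$ we have
\begin{equation} \label{eq:onN}
T_1T_2=T_2T_1\qquad\text{on}\quad\cN\otimes\KK .
\end{equation}
In particular $y_1y_2u=y_2y_1u=uy_1$. Point 2) of Lemma~\ref{lem:sym} applied to \eqref{eq:blocks} gives $[t,x_1]=x_1y_2u$. The output $(x+ay,by)$ has to satisfy this relation as well, that is
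\begin{equation*}
x_1y_2u+a_1b_2uy_1+a_1x_2y_1u=b_2x_1y_2u+a_1b_2y_1y_2u ,
\end{equation*}
or
\begin{equation*}
(1-b_2)\,x_1y_2u+a_1\,x_2y_1u=0 .
\end{equation*}
Expanded in a basis of the second factor of $\KK\otimes\KK$, this is a system of relations of degree one for $(a,b)$. We may evaluate it at $\be$ and substitute the result back, which gives
\begin{equation} \label{eq:anti}
x_1y_2u+x_2y_1u=0,\qquad (a_1+b_2-1)\,x_1y_2u=0 .
\end{equation}
The second equation shows that the columns of $x_1y_2u$ lie in $Y\otimes\KK$, where
\begin{equation*}
Y=\{v\in\cN:\ (x_1+y_2-1)v=0\}.
\end{equation*}

Let $v\in Y$. By Lemma~\ref{lem:sym} the relation defining $Y$ holds also for $(y,x)$ and for $\rho T$:
\begin{equation*}
y_1v=(1-x_2)v,\qquad y_1x_1^{-1}v=(x_2^{-1}-1)v .
\end{equation*}
Hence $x_2y_1x_1^{-1}v=y_1v$. By \eqref{eq:onN} we may exchange $x_2$ and $y_1$ here, so $x_2x_1^{-1}v=v$. Multiplying by $x_1$ and using \eqref{eq:onN} again we get $x_2v=x_1v$. Thus $Y$ is contained in
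\begin{equation*}
Y_0=\{v\in V\otimes V:\ c_1v=c_2v\ \text{for all } c\in\cA\}.
\end{equation*}
This subspace is invariant, because for $v\in Y_0$ and $c,c'\in\cA$ we have $c_1c'_1v=c_2c'_2v=c_2c'_1v$. Applying $(x_1y_2)^{-1}$ we conclude that the image of $u$ lies in $Y_0$. On $Y_0\otimes\KK$ we have $x_1=x_2$ and $y_1=y_2$, so $x_1y_2u=x_2y_1u$. Together with \eqref{eq:anti} this gives $2x_1y_2u=0$, and $u=0$.

5) By \eqref{eq:Theta} also $\kappa^{11}=0$. The blocks $(1,1)$, $(2,2)$ and $(2,1)$ of \eqref{eq:kT} are now the relations \eqref{eq:Weyl}. The formula $Q=x_2y_1x_2^{-1}y_1^{-1}$ shows that $t$ is unique and that $Q$ is an invertible element of $\cA\otimes\cA$. Finally, \eqref{eq:blocks} gives $c_1t=tc_1$, the symmetry of $t$ gives $c_2t=tc_2$, and \eqref{eq:balanced} gives $tc_1=tc_2$.
\end{proof}
\begin{Rem}
The proof uses only that $W$ preserves the relations of degree at most two.
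\end{Rem}
\begin{Prop}
In characteristic two there is an ultra-local reduction of rank three in which the entries of $y$ do not commute.
\end{Prop}
\begin{proof}
Call a matrix \emph{special} if it has the form
\begin{equation*}
y=\begin{pmatrix}\eta&0&m\\0&\eta&m'\\0&0&\eta^2\end{pmatrix},\qquad
[\eta,m]=[\eta,m']=0,\quad [m,m']=\varphi(\eta),
\end{equation*}
where $\varphi(\eta)=\eta^2(1+\eta)^2$. These relations define an Ore extension of $\Bbbk[\eta,m]$. Let $\KK$ be its division algebra of fractions, and put $x=1+y$. In characteristic two
\begin{equation*}
\varphi(1+\eta)=\varphi(\eta),\qquad \varphi(\eta^{-1})=\eta^{-6}\varphi(\eta),\qquad
\varphi(\zeta\eta)=\zeta^2\varphi(\eta)+\eta^4\varphi(\zeta).
\end{equation*}
These identities show that $1+y$ and $y^{-1}$ are special, and that so is the product of two special matrices which commute entry by entry. With $a=1+b$, formulas \eqref{eq:W} give
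\begin{equation*}
\tilde b=by,\qquad \tilde a=1+\tilde b,\qquad \tilde x=(1+a^{-1})x,\qquad \tilde y=1+\tilde x .
\end{equation*}
Hence both outputs satisfy the defining relations of $(x,y)$.

Let all four blocks of $\kappa$ be equal to $u=E_{13}\otimes E_{23}+E_{23}\otimes E_{13}$, where $E_{ij}$ are the matrix units. Then $[y_2,y_1]=\varphi(\eta)u=uy_1x_2$, which is \eqref{eq:kT}. Since $L(T)(\be+\bff)=(\be+\bff)y$ and $y_2y_1u=\eta^2u=uy_1$, equation \eqref{eq:kS} holds as well. So the outputs commute.
\end{proof}

\section{The structure maps of the generalized quantum planes}
We now show that every admissible tensor comes from a reduction. In this section the characteristic of $\Bbbk$ is arbitrary.

\subsection{Admissible tensors and their quantum planes}
\subsubsection{The relation to Frobenius algebras}
Denote by $\cZ$ the centre of $\cA$.
\begin{Prop} \label{prop:Frob}
Solutions $t\in\cA\otimes\cA$ of \eqref{eq:adm} correspond bijectively to ideals $I$ of $\cA$ contained in $\cZ$ and equipped with a non-degenerate symmetric bilinear form such that $\langle cv,w\rangle=\langle v,cw\rangle$ for $c\in\cA$. In dual bases of $I$ we have $t=\sum_iv^i\otimes w^i$.
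\end{Prop}
\begin{proof}
Given a symmetric tensor $t$, let $I$ be the smallest subspace with $t\in I\otimes I$. Then $t$ is the inverse of a unique non-degenerate symmetric form on $I$. The equation $c_1t=tc_1$ says that $c$ commutes with $I$. The two sides of $c_1t=c_2t$ lie in $\cA\otimes I$ and in $I\otimes\cA$. So this equation says that $cI\subset I$ and that multiplication by $c$ is self-adjoint.
\end{proof}
In particular, non-degenerate tensors, for which $I=\cA$, correspond to commutative Frobenius algebras. For $\cA=\Mat_n(\Bbbk)$ with $n\geq2$ the only admissible tensor is $t=0$. Non-commutative algebras can occur with $t\neq0$. An example is the exterior algebra on two generators with $t=s\otimes s$, where $s$ is their product.
\begin{Cor}
Let $\Bbbk$ be algebraically closed and let $t$ be admissible. Then $\cA=\Bbbk p^1\times\dots\times\Bbbk p^r\times\cA'$ with central idempotents $p^j$, and
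\begin{equation*}
t=\sum_j(q_j-1)\,p^j\otimes p^j+t',
\end{equation*}
where $q_j\in\Bbbk^\times$ and $t'\in\cA'\otimes\cA'$ is nilpotent. If $\cA$ is semisimple then $t'=0$, and a $t$-Weyl pair is a direct sum of scalar Weyl pairs and of a pair with commuting entries.
\end{Cor}
\begin{proof}
By \eqref{eq:adm} we have $t=\sum(p\otimes p)t$, summed over the primitive central idempotents. Each term lies in the local algebra $p\cZ\otimes p\cZ$, so it is nilpotent or invertible there. In the second case \eqref{eq:adm} gives $pc\otimes p=p\otimes pc$ for all $c$, that is $p\cA=\Bbbk p$. For semisimple $\cA$ the algebra $\cZ\otimes\cZ$ has no non-zero nilpotent elements.
\end{proof}

\subsubsection{The generalized quantum planes}
\begin{Def}
Let $t$ be admissible and let $v^1,\dots,v^m$ be a basis of $\cA$. The \emph{generalized quantum plane} $\cB(\cA,t)$ is the algebra generated by $\xi_i,\eta_i$, $i=1,\dots,m$, subject to the relations \eqref{eq:Weyl} for $x=\sum v^i\xi_i$ and $y=\sum v^i\eta_i$.
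\end{Def}
By Theorem~\ref{th:main}, in characteristic different from two the algebra $\cB$ of any ultra-local reduction is a quotient of such an algebra. The determinants $\det x$ and $\det y$ of a $t$-Weyl pair are well defined, since each matrix has commuting entries. Such a matrix is invertible exactly when its determinant is. By the Cayley--Hamilton theorem the inverse again has coefficients in $\cA$.
\begin{Prop} \label{prop:PBW}
The algebra $\cB(\cA,t)$ is a Noetherian domain with the basis $\eta_1^{k_1}\cdots\eta_m^{k_m}\xi_1^{l_1}\cdots\xi_m^{l_m}$. The elements $\det x$ and $\det y$ are non-zero and normal.
\end{Prop}
\begin{proof}
Order words by length and then lexicographically, with $\eta_1<\dots<\eta_m<\xi_1<\dots<\xi_m$, and use \eqref{eq:Weyl} as rewriting rules. Only the overlaps of types $\xi\xi\eta$ and $\xi\eta\eta$ need attention. The products $x_3x_2y_1$ and $x_2x_3y_1$ reduce to $Q_{12}Q_{13}y_1x_3x_2$ and $Q_{13}Q_{12}y_1x_2x_3$. The products $x_3y_2y_1$ and $x_3y_1y_2$ reduce to $Q_{23}Q_{13}y_2y_1x_3$ and $Q_{13}Q_{23}y_1y_2x_3$. Since $Q\in\cZ\otimes\cZ$, the overlaps are resolvable, and the diamond lemma \cite{Bergman} gives the basis.

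To prove that the algebra is a Noetherian domain we may extend $\Bbbk$ to its algebraic closure. Choose the basis so that $\cZ v^k$ lies in the span of the $v^i$ with $i\geq k$. Then
\begin{equation*}
\xi_j\eta_i=\sum_{k\leq i,\ l\leq j}Q_{ij}^{kl}\,\eta_k\xi_l,\qquad Q_{ij}^{ij}\neq0 .
\end{equation*}
Filter the algebra by $\deg\xi_i=\deg\eta_i=i$. In view of the basis just found, the associated graded algebra is a quantum affine space. It is a Noetherian domain, and both properties pass to the filtered algebra \cite[\S1.6]{MR}.

The determinants are non-zero polynomials, because $1\in\cA$. Regard $Q$ as a matrix in the first tensor factor with entries in the commutative algebra $\cZ$, and let $q\in\cZ^\times$ be its determinant. Then \eqref{eq:Weyl} and $\bar Q=Q$ give
\begin{equation*}
x\det y=(\det y)\,qx,\qquad (\det x)\,y=qy\det x .
\end{equation*}
Multiplication by $q$ is an invertible linear substitution of the generators, so both determinants are normal.
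\end{proof}
We have $\cB(\cA,t)\otimes\cB(\cA',t')=\cB(\cA\times\cA',t+t')$. Hence every tensor power $\cB(\cA,t)^{\otimes k}$ is a Noetherian domain, and has a division algebra of fractions $\KK^{(k)}$.
\begin{Rem}
For the dual numbers $\cA=\Bbbk[\varepsilon]/(\varepsilon^2)$, which give rank two, take $t=h(1\otimes\varepsilon+\varepsilon\otimes1)+h'\varepsilon\otimes\varepsilon$ with $h\neq0$. For $x=\xi_0+\varepsilon\xi_1$ and $y=\eta_0+\varepsilon\eta_1$ the mixed relations are
\begin{gather*}
[\xi_0,\eta_0]=0,\qquad [\xi_0,\eta_1]=[\xi_1,\eta_0]=h\eta_0\xi_0,\\
[\xi_1,\eta_1]=h'\eta_0\xi_0+h(\eta_0\xi_1+\eta_1\xi_0).
\end{gather*}
So $\KK^{(1)}$ contains the Heisenberg pair $[(\eta_0\xi_0)^{-1}\xi_1,\eta_0]=h$; compare the flat case of \cite{KimScarinci}. No such pair exists in the division algebra of a tensor product of quantum planes (cf.~\cite{AD}). Indeed, that algebra embeds in a ring of skew Mal'cev--Neumann series, where the constant term of every commutator is zero. Thus $\cB(\cA,t)$ is not birationally equivalent to any such product.
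\end{Rem}

\subsection{The normalization map}
\subsubsection{The normalization map as an automorphism}
\begin{Lem} \label{lem:closed}
Let $S=(a,b)$ and $T=(x,y)$ be commuting $t$-Weyl pairs.\\
1) $L(S)T$ and $L'(S)T$ are $t$-Weyl pairs.\\
2) If $x$ is invertible then $\rho T$ is a $t$-Weyl pair.\\
3) If $S$ and $T$ are invertible then $W(S,T)$ consists of two commuting $t$-Weyl pairs.
\end{Lem}
\begin{proof}
The tensor $Q$ commutes with all the matrices involved. By \eqref{eq:adm},
\begin{equation*}
[x_2,y_1]=t\,y_1x_2=t\,(yx)_1=t\,(yx)_2=[x_1,y_2].
\end{equation*}

For $(\tilde a,\tilde b)=(x+ay,by)$ the entries of $\tilde b$ commute, and
\begin{align*}
[\tilde a_2,\tilde a_1]&=a_1[x_2,y_1]-a_2[x_1,y_2]=(a_1-a_2)\,t\,(yx)_1=0,\\
\tilde a_2\tilde b_1&=b_1x_2y_1+a_2b_1y_2y_1=Q\,b_1y_1x_2+Q\,b_1a_2y_1y_2=Q\,\tilde b_1\tilde a_2 .
\end{align*}
For $(x',y')=(ax,y+bx)$ the entries of $x'$ commute, $[y'_2,y'_1]=(b_2-b_1)t(yx)_1=0$, and $x'_2y'_1=a_2x_2y_1+a_2b_1x_2x_1=Qy'_1x'_2$. This proves point 1).

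Relations \eqref{eq:Weyl} give $y_1x_2^{-1}=Qx_2^{-1}y_1$ and $y_2x_1^{-1}=Qx_1^{-1}y_2$. For $z=yx^{-1}$ it follows that $z_2x_1^{-1}=Qx_1^{-1}z_2$, and that $z_2z_1=Q^{-1}y_2y_1x_2^{-1}x_1^{-1}=z_1z_2$. The entries of $x^{-1}$ commute, so point 2) holds.

By points 1) and 2) both outputs of $W$ are $t$-Weyl pairs. Put $\kappa^{21}=-\kappa^{12}=t$ and $\kappa^{11}=\kappa^{22}=0$. Then \eqref{eq:kT} holds for both $T$ and $S$. Equation \eqref{eq:kS} therefore amounts to $L_2L_1\kappa=\kappa b_1$, whose non-trivial blocks are $a_1t=a_2t$ and $b_1t=b_2t=tb_1$. These follow from \eqref{eq:adm}, so the outputs commute by Proposition~\ref{prop:kappa}.
\end{proof}
\begin{Th} \label{th:converse}
For every admissible $t\in\cA\otimes\cA$ the generating pair of $\cB(\cA,t)$ is an ultra-local reduction with the coefficient space $\cA$. Moreover, the normalization map defines an automorphism of the division algebra $\KK^{(2)}$.
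\end{Th}
\begin{proof}
Write $\cB=\cB(\cA,t)$, and let $S$, $T$ be the generating pairs of the two factors of $\cB\otimes\cB$. By Proposition~\ref{prop:PBW} and Lemma~\ref{lem:closed}, formulas \eqref{eq:W} define a homomorphism
\begin{equation*}
W^*\colon\cB\otimes\cB\to\cB[(\det x)^{-1}]\otimes\cB\subset\KK^{(2)},
\end{equation*}
which proves the first statement.

We show that $W^*$ is injective. The coordinates of $b-x$ commute and are algebraically independent, so $b-x$ is invertible over $\KK^{(2)}$. Define the invertible pairs
\begin{equation*}
S^\circ=\left(ay^{-1},\,(b-x)y^{-1}\right),\qquad T^\circ=\left(-a(b-x)^{-1}x,\; y(b-x)^{-1}b\right).
\end{equation*}
Substitution into \eqref{eq:W}, with the identity $bx^{-1}(b-x)=(b-x)x^{-1}b$, gives
\begin{equation*}
W(S^\circ,T^\circ)=(S,T),\qquad (\rho S^\circ,\rho T^\circ)=W(T,\rho S).
\end{equation*}
By the second equation, Lemma~\ref{lem:closed} and $\rho^3=\mathrm{id}$, the pairs $S^\circ$ and $T^\circ$ are commuting $t$-Weyl pairs. They define a homomorphism $\cB\otimes\cB\to\KK^{(2)}$. It extends to $\cB[(\det x)^{-1}]\otimes\cB$, because $ay^{-1}$ is invertible. By the first equation its composition with $W^*$ is the inclusion.

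Being injective, $W^*$ extends to an endomorphism of $\KK^{(2)}$. The image is a division subalgebra. It contains the entries of $a=\tilde a\tilde y^{-1}$, $b=(\tilde b-\tilde x)\tilde y^{-1}$, $y=b^{-1}\tilde b$ and $x=\tilde a-ay$, so it is all of $\KK^{(2)}$.
\end{proof}
Tensoring $W^*$ with the identity we obtain in the same way automorphisms $W_{ij}$ of $\KK^{(3)}$. Here the subscripts indicate the two pairs on which the map acts.

\subsubsection{The Hopf algebra structure}
As in \cite{Dol}, the first output of $W$ provides a coproduct. We denote by $\dot\otimes$ the matrix product with the entries multiplied tensorially.
\begin{Prop} \label{prop:Hopf}
The formulas
\begin{equation*}
\Delta(x)=1\mathbin{\dot\otimes}x+x\mathbin{\dot\otimes}y,\qquad \Delta(y)=y\mathbin{\dot\otimes}y,\qquad \epsilon(x)=0,\qquad \epsilon(y)=1
\end{equation*}
make $\cB(\cA,t)$ a bialgebra. Its localization $\cB(\cA,t)[(\det y)^{-1}]$ is a Hopf algebra with the antipode $\mathcal S(x)=-xy^{-1}$, $\mathcal S(y)=y^{-1}$.
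\end{Prop}
\begin{proof}
The map $\Delta$ is a homomorphism by Lemma~\ref{lem:closed}, and $\epsilon$ is one because $\bff$ is a $t$-Weyl pair. For $L=L(T)$ the formulas read $\Delta(L)=L\mathbin{\dot\otimes}L$ and $\epsilon(L)=1$, which gives coassociativity and the counit property. The element $\det y$ is normal and group-like, so both maps extend to the localization.

Since $\bar Q=Q$, exchanging the two matrices of a $t$-Weyl pair gives a $t$-Weyl pair over the opposite algebra. Applied to $\rho^2T=(y^{-1},-xy^{-1})$, this shows that $\mathcal S$ is an antihomomorphism. It sends $\det y$ to its inverse, so it extends to the localization too. Finally $\mathcal S(L)=L^{-1}$, so the antipode identities hold on the generators, and hence on the whole algebra.
\end{proof}

\subsection{The Veblen flip and the pentagonal property}
The second equation of \eqref{eq:Hirota} corresponds to the Veblen flip \cite{DS,Dol}, which in our notation is
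\begin{equation*}
\big((a,b),(x,y)\big)\mapsto\big((Gb,\,yb),\,(-xba^{-1},\,Gba^{-1})\big),
\end{equation*}
with a gauge parameter $G$. We take the gauge $Gb=\alpha x+\beta ya$ of \cite{Dol}, but with $\alpha,\beta\in\cZ^\times$ in place of scalars. If $\cA$ is commutative, then matrices belonging to different sites commute, and the flip coincides with the map
\begin{equation} \label{eq:Wab}
W^{(\alpha,\beta)}(S,T)=\big((\alpha x+\beta ay,\;by),\,(-ba^{-1}x,\;\beta y+\alpha a^{-1}x)\big).
\end{equation}
We use \eqref{eq:Wab} as the definition for arbitrary $\cA$, so that $W^{(1,1)}=W$. The conditions on the parameters below are those found in the scalar case in \cite{Dol}.
\begin{Prop} \label{prop:pent}
For every admissible $t$ and all $\alpha,\beta\in\cZ^\times$ the map $W^{(\alpha,\beta)}$ defines an automorphism of $\KK^{(2)}$. Five such maps satisfy the functional pentagon equation
\begin{equation*}
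W_{12}^{(\alpha_A,\beta_A)}\circ W_{23}^{(\alpha_B,\beta_B)}=
W_{23}^{(\alpha_C,\beta_C)}\circ W_{13}^{(\alpha_D,\beta_D)}\circ W_{12}^{(\alpha_E,\beta_E)}
\end{equation*}
on the three generating pairs of $\KK^{(3)}$, provided that
\begin{equation*}
\alpha_E=\alpha_A\beta_C,\quad \alpha_D=\alpha_A\alpha_B,\quad \alpha_C=\alpha_B\beta_E,\quad
\beta_B=\beta_C\beta_D,\quad \beta_A=\beta_D\beta_E .
\end{equation*}
In particular, the automorphism of Theorem~\ref{th:converse} satisfies the pentagon equation.
\end{Prop}
\begin{proof}
Multiplication of $x$ and $y$ by elements of $\cZ^\times$ preserves \eqref{eq:Weyl}. The map \eqref{eq:Wab} is obtained from $W(S,(\alpha x,\beta y))$ by dividing $\tilde b$ by $\beta$ and $\tilde x$ by $\alpha$. So it is an automorphism by Theorem~\ref{th:converse}, and all the inverses below exist.

Denote the three pairs by $(a,b)$, $(x,y)$, $(v,w)$, and put
\begin{gather*}
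r=\alpha_Bv+\beta_Bxw,\qquad s=\alpha_Ex+\beta_Eay,\\
p=\alpha_Ar+\beta_Aayw=\alpha_Dv+\beta_Dsw .
\end{gather*}
The left side of the pentagon equation produces
\begin{equation} \label{eq:final}
(p,\,byw),\qquad(-ba^{-1}r,\;a^{-1}p),\qquad(-yx^{-1}v,\;x^{-1}r).
\end{equation}
On the right side, the maps $W_{12}$ and $W_{13}$ produce
\begin{equation*}
(p,\,byw),\qquad(-ba^{-1}x,\;a^{-1}s),\qquad(-bys^{-1}v,\;s^{-1}p).
\end{equation*}
The map $W_{23}$ turns this into \eqref{eq:final}, because $\alpha_Cay+\beta_C\alpha_Dx=\alpha_Bs$ and $sx^{-1}ay=ayx^{-1}s$.
\end{proof}
\begin{Cor}
Let $\cA$ be a commutative Frobenius algebra with the Casimir tensor $t$, and let $1+t$ be invertible. Then both pentagon maps of the $\cA$-valued Hirota system, the normalization map and the Veblen flip in the gauge above, preserve ultra-locality and the relations \eqref{eq:Weyl}.
\end{Cor}

\end{document}
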